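\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{epigraph}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bIsom}{\mathbf{Isom}}
\newcommand{\bInv}{\mathbf{Inv}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}

\title[Brown Algebras and $\E_6$-Torsors]{Brown Algebras and $\E_6$-Torsors over Rings via Explicit Local Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Alsaody's theorem that, over a commutative ring containing $\frac16$, the principal isotopes of a Brown algebra defined by the points of a quartic sphere are its twists by the torsor $\E_7\to\E_7/\E_6$. The proof rests on a closed formula for local sections of this torsor. The same formula shows that over the complex affine quadric of dimension 10, the split Brown algebra has a non-isomorphic isotope with the same Freudenthal triple system.
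\end{abstract}
\maketitle

\setlength\epigraphwidth{.72\textwidth}
\epigraph{``Whenever you have to do with a structure-endowed entity $\Sigma$ try to determine its group of automorphisms [\dots]''}{Hermann Weyl, \textit{Symmetry} \cite{Wey}}

\section{Introduction}

When part of the structure of an exceptional algebra is forgotten, its symmetry group grows, often into a larger exceptional group. The larger group is then a torsor under the smaller one, and the fibres of this torsor describe the ways of putting the forgotten structure back. Gille \cite{Gil} used this to show that the norm of an octonion algebra over a ring does not determine the algebra. Alsaody and Gille \cite{AG} identified the octonion algebras with a given norm as isotopes. Alsaody went on to treat Albert algebras \cite{Als1} and Brown algebras \cite{Als2}, and the programme has reached type $\E_8$ in the work of Alsaody and Desmet \cite{AD}.

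Our subject is the main result of \cite{Als2}. Let $B$ be a Brown algebra over a ring in which 6 is invertible, and let $Q$ be the Freudenthal triple system defined by a skew element of $B$ with invertible square. The result has three parts.
\begin{enumerate}
\item The invariance group of $Q$ is a torsor under the group $\bAut(B)^\circ$, of type $\E_6$, over a level set $\bS_Q$ of the quartic form \cite[4.8, 4.13, 5.1]{Als2}.
\item Every point $u$ of $\bS_Q$ has a conjugate inverse $\widehat u$, and the twist of $B$ by the fibre over $u$ is canonically the isotope $B^{(\widehat u)}$ \cite[Theorem 5.2]{Als2}.
\item This isotope need not be isomorphic to $B$, even if $B$ is split and the base is a smooth $\C$-ring \cite[5.3, 5.4]{Als2}.
\end{enumerate}

In \cite{Als2}, the first part is deduced from Brown's orbit theorem over fields \cite{Bro}, using the smoothness of the invariance group, the representability of quotients and fibrewise criteria. The third part depends on the homotopy groups of the compact groups $\E_6$ and $\E_7$. The proof below needs none of this, and uses no property of the invariance group other than its definition. Instead, Lemma \ref{Lsection} writes down two local sections over a slice of $\bS_Q$. Every point can locally be moved into this slice, which gives (1). Part (2) follows by making one substitution in the definition of $Q$. For (3), we compare the two sections on the equator of a 10-sphere and apply Stokes' theorem. This also yields an explicit example, over a ring of dimension 10 rather than 55.

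Several ingredients have a history. The elementary transformations of Section \ref{Ssphere}, and their use for reducing a vector to the form $(1,a,0,s)$, are classical over fields; see \cite{Bro} and \cite{Kru}. Lemma \ref{Lsection} is modelled on Cardano's reduction of a binary cubic to a sum of two cubes, and a closely related principle underlies Pollack's lifting laws \cite{Pol}. Over fields, the formula for the conjugate inverse goes back to Allison and Faulkner \cite{AF}, and the relation between isotopy and triple systems is in \cite[\S4]{Gar}; identity \eqref{Etransport} below is also used in \cite{Als2}. Detecting a non-trivial torsor on complex points is the method of \cite{Gil}, and the map that detects ours is the Clifford module form of the Bott generator \cite{ABS}.

Section 2 collects the definitions. In Section 3 we determine the stabilizer of the unity and construct the torsor. Section 4 contains the one lemma on isotopes that is needed. Section 5 identifies the twists and ends with the example.

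\subsection*{Notation} Throughout, $R$ is a commutative ring with $6\in R^*$, except in Remark \ref{Rtwo}. An $R$-ring is a commutative associative unital $R$-algebra. Sheaves and torsors refer to the fppf topology. Forms of higher degree are polynomial laws, so that identities between them persist under base change. Isomorphisms of algebras with involution respect the involution. To save space we write
\[(r,a,b,s)\quad\text{for}\quad\begin{pmatrix}r&a\\b&s\end{pmatrix},\]
and we put $e=(1,0,0,0)$, $f=(0,0,0,1)$ and $j=e-f$.

\section{Basic Definitions}

\subsection{Albert Algebras}
Let $A$ be an Albert algebra over $R$, with norm $N$, adjoint $\sharp$, bilinear trace $T$ and cross product $a\times b=(a+b)^\sharp-a^\sharp-b^\sharp$. We use the following standard facts, for which see \cite{GPR}. The form $T$ is symmetric and regular, and $T(a\times b,c)$ is symmetric in $a,b,c$. The derivative of $N$ at $a$ is $T(a^\sharp,-)$, so that $T(a^\sharp,a)=3N(a)$. Moreover
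\begin{equation}\label{Eadj}
a^{\sharp\sharp}=N(a)a,\quad N(a^\sharp)=N(a)^2,\quad a^\sharp\times(a\times c)=N(a)c+T(a^\sharp,c)a.
\end{equation}
The quadratic operator of $A$ is $P_ay=T(a,y)a-a^\sharp\times y$. For $\rho\in\GL(A)$, the map $\rho^\dagger$ is defined by $T(\rho a,\rho^\dagger b)=T(a,b)$. The isometry group $\bIsom(N)$ is simple and simply connected of type $\E_6$ \cite[Proposition 2.1]{Als1}; in particular it is smooth with connected fibres.

\subsection{Brown Algebras}
The \emph{reduced Brown algebra} $B^A$ is the module $R\times A\times A\times R$, where the product of $x=(r,a,b,s)$ and $x'=(r',a',b',s')$ is
\[xx'=\big(rr'+T(a,b'),\ ra'+s'a+b\times b',\ r'b+sb'+a\times a',\ ss'+T(a',b)\big)\]
and the involution is $x^*=(s,a,b,r)$. Its unity is $1=e+f$, and its skew elements are the multiples of $j$. The flip $\sigma(x)=(s,b,a,r)$ is an automorphism with $\sigma(j)=-j$. If $A$ is split, $B^A$ is the \emph{split Brown algebra} $B^s$. A \emph{Brown algebra} is an algebra with involution that is fppf-locally isomorphic to $B^s$. In any Brown algebra we set
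\[\{x,y,w\}=V_{x,y}w=(xy^*)w+(wy^*)x-(wx^*)y\quad\text{and}\quad U_xy=\{x,y,x\}.\]

\subsection{Freudenthal Triple Systems}
From now on we fix a Brown algebra $B$ and a skew element $z\in B$ with $z^2=\mu\in R^*$. Locally, $(B,z)$ is isomorphic to $(B^s,\lambda j)$ with $\lambda^2=\mu$. Hence the skew part of $B$ is $Rz$, and $z(zx)=\mu x$ for all $x$. The \emph{Freudenthal triple system} $Q=Q(B,z)$ is the module $B$ together with the bilinear form $\langle x,y\rangle=(xy^*-yx^*)z$ and the trilinear map
\begin{equation}\label{Et}
t(x,y,w)=2\{x,zy,w\}-\langle y,w\rangle x-\langle y,x\rangle w-\langle x,w\rangle y.
\end{equation}
Its quartic form is $q(x)=\frac1{12}\langle x,t(x,x,x)\rangle$. Since $U_1x=2x^*-x$ and $\langle1,z\rangle=-2\mu$, we have
\begin{equation}\label{Ez}
t(1,1,1)=-6z\quad\text{and}\quad q(1)=\mu.
\end{equation}

For $(B,z)=(B^A,j)$ one obtains Freudenthal's system $Q^A$: the form $\langle x',t(x,y,w)\rangle$ is symmetric in its four arguments, and
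\begin{align}
\langle x,x'\rangle&=rs'-r's+T(a,b')-T(a',b),\label{Eb}\\
q(x)&=4rN(a)+4sN(b)-4T(a^\sharp,b^\sharp)+(rs-T(a,b))^2.\label{Eq}
\end{align}
See \cite{AF} or \cite[\S\S3--4]{Gar} over fields. These are polynomial identities, so they pass from $\Q$ to the split algebra over $\Z[\frac16]$, and then to all $A$ by base change and descent. Replacing $j$ by $\lambda j$ multiplies $\langle\,,\rangle$, $t$ and $q$ by $\lambda$, $\lambda$ and $\lambda^2$, respectively.

The \emph{invariance group} $\bInv(Q)$ consists of the linear automorphisms preserving $\langle\,,\rangle$ and $t$, or equivalently $\langle\,,\rangle$ and $q$. (It is simply connected of type $\E_7$ by \cite{GPR}, but we will not use this.) Let $\bInv^1(Q)$ be the stabilizer of $1$ in it, and let $\bS_Q$ be the hypersurface $q(x)=\mu$. This hypersurface is smooth, since the derivative of $q$ at a point $x$ of it, in the direction $x$, is the unit $4\mu$.

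\begin{Rk}
In \cite{Als2} the sphere is written as $q(x)=1$. This agrees with the above when $z^2=1$. In general, \eqref{Ez} shows that the level must be $\mu$ for the sphere to contain the unity.
\end{Rk}

\section{Exceptional Groups}

\subsection{The Stabilizer of the Unity}

\begin{Lma}\label{Lstab}
A linear bijection $g$ of $B^A$ preserves the forms \eqref{Eb} and \eqref{Eq} and fixes $1$ if and only if it is of the form
\[\widehat\rho:(r,a,b,s)\mapsto(r,\rho a,\rho^\dagger b,s)\]
for an isometry $\rho$ of $N$. Every such map is an automorphism of $B^A$ fixing $j$.
\end{Lma}

\begin{proof}
Assume that $g$ preserves both forms and fixes $1$. The derivative of $q$ at $1$ is $x\mapsto2(r+s)=2\langle j,x\rangle$, so $g$ fixes $j$. It therefore fixes $e$ and $f$, and stabilizes their orthogonal complement $M=\{(0,a,b,0)\}$. Comparing the coefficients of $rs$ and of $r$ in \eqref{Eq}, we see that $g|_M$ preserves $T(a,b)$ and $N(a)$. Adding the polarization of $T(a,b)$ to \eqref{Eb} shows that $g|_M$ preserves the bilinear form $T(a,b')$. The left and right radicals of this form are the two copies of $A$ in $M$. Thus $g=\widehat\rho$, and $\rho$ preserves $N$.

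Conversely, let $\rho$ preserve $N$. Differentiation gives $(\rho a)^\sharp=\rho^\dagger(a^\sharp)$. If $N(b)$ is invertible, then $b=N(b)^{-1}a^\sharp$ with $a=b^\sharp$, so $\rho^\dagger b=N(b)^{-1}(\rho a)^\sharp$. By \eqref{Eadj},
\[N(\rho^\dagger b)=N(b)\quad\text{and}\quad(\rho^\dagger b)^\sharp=\rho(b^\sharp).\]
These identities hold for all $b$, as invertible elements are schematically dense. The defining formulas now show that $\widehat\rho$ preserves both forms, the product and the involution.
\end{proof}

\begin{Prp}\label{Pstab}
The groups $\bInv^1(Q)$ and $\bAut(B)^\circ$ are both equal to the stabilizer of $z$ in $\bAut(B)$. This group is simple and simply connected of type $\E_6$.
\end{Prp}

\begin{proof}
An automorphism of $B$ fixing $z$ preserves $Q$ and $1$. Locally, Lemma \ref{Lstab} shows that every point of $\bInv^1(Q)$ is such an automorphism, and that this group is $\bIsom(N)$. It is the kernel of the character $\bAut(B)\to\bm\mu_2$ given by the action on $Rz$, so it is open and closed. Having connected fibres, it is the identity component.
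\end{proof}

In particular $\bAut(B^s)$ is smooth, being the union of $\bIsom(N)$ and its translate by $\sigma$. So an algebra that is split by an arbitrary faithfully flat $R$-ring, as allowed in \cite{Als2}, is also split by an fppf one.

\subsection{The Action on the Sphere}\label{Ssphere}
In the next two lemmata, $A$ is split and $Q=Q^A$. For $c\in A$ and $\kappa\in R^*$, define linear maps of $B^A$ by
\begin{align*}
\phi_c(x)&=\big(r,\ a+b\times c+rc^\sharp,\ b+rc,\ s+T(a,c)+T(b,c^\sharp)+rN(c)\big),\\
\psi_c(x)&=\big(r+T(b,c)+T(a,c^\sharp)+sN(c),\ a+sc,\ b+a\times c+sc^\sharp,\ s\big),\\
h_\kappa(x)&=(\kappa^3r,\ \kappa^{-1}a,\ \kappa b,\ \kappa^{-3}s),\\
\omega(x)&=(s,\ b,\ -a,\ -r).
\end{align*}
Note that $\psi_c=\sigma\phi_c\sigma$, and that $\phi_c=\exp D_c$, where
\[D_c(x)=(0,\ b\times c,\ rc,\ T(a,c))\quad\text{and}\quad D_c^4=0.\]
In particular $\phi_c^{-1}=\phi_{-c}$ and $\phi_c^2=\phi_{2c}$, and likewise for $\psi_c$.

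\begin{Lma}\label{Lelem}
The maps $\phi_c$, $\psi_c$, $h_\kappa$ and $\omega$ belong to $\bInv(Q)(R)$.
\end{Lma}

\begin{proof}
For $h_\kappa$ and $\omega$ this is read off from \eqref{Eb} and \eqref{Eq}. Since $\sigma$ preserves $q$ and changes the sign of $\langle\,,\rangle$, only $\phi_c$ remains. The claim is a polynomial identity over $\Z$, so we may work over $\Q$ and show that $D_c$ annihilates both forms. For the bilinear form, this holds because
\[\langle D_cx,x'\rangle=T(b\times c,b')-r'T(a,c)-rT(a',c)\]
is symmetric in $x$ and $x'$. The derivative of $rs-T(a,b)$ along $D_c$ is $-2T(b^\sharp,c)$. In the derivative of $\frac14q$, the terms $\pm rT(a^\sharp,b\times c)$ and $\pm rsT(b^\sharp,c)$ cancel, leaving
\[T\big(a,\ N(b)c+T(b^\sharp,c)b-b^\sharp\times(b\times c)\big).\]
This vanishes by \eqref{Eadj}.
\end{proof}

The following formula is the key to both parts (1) and (3).

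\begin{Lma}\label{Lsection}
Let $u=(1,a,0,s)$ satisfy $q(u)=1$, and let $\epsilon=\pm1$. Assume that $p=\frac12(1+\epsilon s)$ equals $\kappa^3$ with $\kappa\in R^*$. Then $g_\epsilon(1)=u$, where
\[g_+=\phi_{-a^\sharp/p}\,\psi_a\,h_\kappa\quad\text{and}\quad g_-=\phi_{a^\sharp/p}\,\psi_{-a}\,h_\kappa\,\omega.\]
\end{Lma}

\begin{proof}
The equation $q(u)=s^2+4N(a)=1$ says that $N(a)=p(1-p)$. Put $c=\epsilon a^\sharp/p$. By \eqref{Eadj}, $c^\sharp=(1-p)a/p$ and
\[s+T(a,c)+N(c)=\epsilon\Big(2p-1+3(1-p)+\frac{(1-p)^2}p\Big)=\frac\epsilon p.\]
Therefore
\[\phi_c(u)=(1,\ a/p,\ c,\ \epsilon/p)=\psi_{\epsilon a}(p,\ 0,\ 0,\ \epsilon/p).\]
Finally, $(p,0,0,\epsilon/p)$ equals $h_\kappa(1)$ if $\epsilon=1$, and $h_\kappa\omega(1)$ if $\epsilon=-1$.
\end{proof}

We return to a general pair $(B,z)$. Let $\Pi:\bInv(Q)\to\bS_Q$ be the map $g\mapsto g(1)$, and let $\bE^u$ denote its fibre over a point $u$.

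\begin{Prp}\label{Ptorsor}
The map $\Pi$ is a torsor under $\bInv^1(Q)=\bAut(B)^\circ$. In particular, the quotient sheaf $\bInv(Q)/\bInv^1(Q)$ is represented by the smooth scheme $\bS_Q$.
\end{Prp}

\begin{proof}
Two points of a fibre differ by a unique point of $\bInv^1(Q)$, so it suffices to show that each fibre $\bE^u$ has points locally. After base change we may assume that $u\in\bS_Q(R)$ and $(B,z)=(B^s,\lambda j)$. Neither the group nor the sphere depends on $\lambda$, so we take $\lambda=1$. As $\bE^u$ is finitely presented, a point over the strict henselization at a prime extends to an \'etale neighbourhood. We may thus assume that $R$ is strictly henselian. Then its residue field is infinite and every unit is a cube.

Write $u=(r,a,b,s)$. Since $q(0,a,0,0)=0$, the entries $r,b,s$ do not all vanish over the residue field. Hence the first entry of $\psi_c(u)$,
\[r+T(b,c)+T(a,c^\sharp)+sN(c),\]
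is a non-zero polynomial in $c$ over that field, and it is a unit for some $c\in A$. Applying this $\psi_c$, then a suitable $h_\kappa$, and then a suitable $\phi_{c'}$, we reduce to the case $u=(1,a,0,s)$. One of $\frac12(1+s)$ and $\frac12(1-s)$ is a unit, as their sum is $1$. Lemma \ref{Lsection} now provides a point of $\bE^u$.
\end{proof}

\begin{Rk}\label{Rtwo}
The isomorphism $\bInv^1(Q^A)\simeq\bIsom(N)$ is stated over arbitrary rings in \cite[Theorem 3.6]{Als2}, for the invariance group defined in \cite{GPR}. Lemma \ref{Lstab} proves it whenever $2\in R^*$. Indeed, its proof never divides by $3$, and the group of \cite{GPR} preserves $q$, because in the split case it is flat over $\Z$ and does so over $\Q$.

The hypothesis on $2$ cannot be dropped. The map $\omega$ belongs to the invariance group over $\Z$ and sends $1$ to $j$, which equals $1$ modulo $2$. Since $\omega$ is not of the form $\widehat\rho$, the finite group $\bInv^1(Q^A)(\mathbb F_2)$ is strictly larger than $\bIsom(N)(\mathbb F_2)$. Compare the stabilizers listed in \cite[Lemma 4.3]{LS}.
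\end{Rk}

\section{Isotopes}

The \emph{circle product} of a Brown algebra is $x\circ y=\{x,1,y\}=xy+y(x-x^*)$. As observed by Allison and Hein \cite{AH}, together with the unity it determines the involution and the multiplication:
\begin{equation}\label{Ecircle}
x^*=2x-x\circ1,\qquad xy=x_+\circ y+x_-\circ y'-2\,y'\circ x_-,
\end{equation}
where $x_\pm=\frac12(x\pm x^*)$ and $y'=\frac13(y+2y^*)$. Both formulas are checked at once by taking each of $x$ and $y$ to be symmetric or skew.

\begin{Def}
If $V_{u,v}=\Id$, then $u$ is \emph{conjugate invertible} with \emph{conjugate inverse} $v$. The \emph{principal isotope} $B^{(v)}$ is then the module $B$ with unity $u$ and circle product $x\circ_vy=\{x,v,y\}$, its involution and multiplication being given by \eqref{Ecircle}.
\end{Def}

For $u\in B$ with $q(u)\in R^*$, we put
\[z_u=-\tfrac16\,t(u,u,u)\quad\text{and}\quad\widehat u=q(u)^{-1}\,z\,z_u.\]
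These elements are defined over $R$, and their formation commutes with base change.

\begin{Lma}\label{Lisot}
Let $B'$ be a Brown algebra with a skew element $z'$ of invertible square, let $g:Q(B',z')\to Q$ be an isomorphism, and put $u=g(1)$. Then $q(u)=z'^2$ and $V_{u,\widehat u}=\Id$, the map $U_u$ is bijective, and $g$ is an isomorphism $B'\to B^{(\widehat u)}$ taking $z'$ to $z_u$.
\end{Lma}

\begin{proof}
By \eqref{Ez} we have $q(u)=z'^2$ and $g(z')=z_u$. By \eqref{Et},
\begin{equation}\label{Etransport}
g\{x,z'y,w\}=\{gx,\ z(gy),\ gw\}.
\end{equation}
Substitute $y=q(u)^{-1}z'$. Then $z'y=1$ and $z(gy)=\widehat u$, so
\[g(x\circ w)=\{gx,\widehat u,gw\}.\]
For $x=1$ this says that $V_{u,\widehat u}=\Id$. For general $x$ it says that $g$ respects the circle products, so $g$ is an isomorphism by \eqref{Ecircle}. Finally, \eqref{Etransport} with $x=w=1$ reads $U_u(z(gy))=gU_1(z'y)$. Here $U_1$ is bijective, since it acts by $1$ on symmetric and by $-3$ on skew elements. Hence so is $U_u$.
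\end{proof}

\section{Torsors and Twists}

For $u\in\bS_Q(R)$, the \emph{twist} $\bE^u\wedge B$ is the sheaf associated to the presheaf
\[S\mapsto\big(\bE^u(S)\times B_S\big)/\!\sim,\qquad(g\gamma,x)\sim(g,\gamma x)\ \text{ for }\gamma\in\bAut(B)^\circ(S).\]
Once $g\in\bE^u(S)$ is chosen, each class can be written uniquely as $[g,x]$, and the algebra operations are performed on $x$.

\begin{Thm}\label{Tmain}
Let $u\in\bS_Q(R)$.
\begin{enumerate}
\item[(i)] The element $u$ is conjugate invertible, with conjugate inverse
\[\widehat u=U_u^{-1}(u)=-\tfrac1{6\mu}\,z\,t(u,u,u).\]
The isotope $B^{(\widehat u)}$ is a Brown algebra, its element $z_u$ is skew with square $\mu$, and $Q(B^{(\widehat u)},z_u)=Q$.
\item[(ii)] For each $R$-ring $S$, the set $\bE^u(S)$ consists of the isomorphisms $B_S\to B_S^{(\widehat u)}$ that take $z$ to $z_u$.
\item[(iii)] The map $[g,x]\mapsto g(x)$ induces an isomorphism $(\bE^u\wedge B)(R)\to B^{(\widehat u)}$ of algebras with involution.
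\end{enumerate}
Conversely, every pair $(B',z')$ with $z'^2=\mu$ and $Q(B',z')\simeq Q$ is isomorphic to $(B^{(\widehat u)},z_u)$ for some $u\in\bS_Q(R)$.
\end{Thm}

\begin{proof}
The assertions in (i) are local, so by Proposition \ref{Ptorsor} we may assume that there is some $g\in\bE^u(R)$. Apply Lemma \ref{Lisot} with $(B',z')=(B,z)$. It gives $V_{u,\widehat u}=\Id$, whence $U_u\widehat u=V_{u,\widehat u}u=u$, and it shows that $U_u$ is bijective. It also shows that $g$ is an isomorphism $(B,z)\to(B^{(\widehat u)},z_u)$. Thus $g$ carries $Q$ to $Q(B^{(\widehat u)},z_u)$. As $g$ preserves $Q$, the two systems coincide.

Each point of $\bE^u$ is an isomorphism as in (ii), by Lemma \ref{Lisot}. Any such isomorphism maps $1$ to $u$ and, by (i), preserves $Q$. This proves (ii).

The map in (iii) is well defined on classes. By (ii), it is an isomorphism over every $S$ with $\bE^u(S)\ne\emptyset$. By Proposition \ref{Ptorsor} this includes a cover of $R$, so the induced map of sheaves is an isomorphism. The converse statement is Lemma \ref{Lisot}.
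\end{proof}

\subsection{Non-isomorphic Isotopes}

For a smooth map $M:S^9\to\GL_n(\C)$, set
\[I(M)=\int_{S^9}\tr\big((M^{-1}dM)^9\big).\]
The form $\tr((X^{-1}dX)^9)$ on $\GL_n(\C)$ is closed and invariant under left and right translations. By Stokes' theorem, $I$ is therefore a homotopy invariant, and it vanishes on maps that extend to a hemisphere of $S^{10}$. It is also additive on block diagonal matrices. The following fact is well known (cf.\ \cite{ABS}); we include the short proof.

\begin{Lma}\label{Lbott}
Let $\gamma_1,\dots,\gamma_9$ be anticommuting involutions of $\C^{16}$, and define $\beta:S^9\to\GL_{16}(\C)$ by $\beta(x)=x_0+i\sum_{k=1}^9x_k\gamma_k$. Then $I(\beta)\ne0$.
\end{Lma}

\begin{proof}
Given $y\in S^9$, write $\beta(y)=e^{2i\theta\gamma}$, where $\gamma$ is a real combination of the $\gamma_k$ with $\gamma^2=1$. The map $\beta(x)\mapsto e^{i\theta\gamma}\beta(x)e^{i\theta\gamma}$ is induced by a rotation of $S^9$ taking $(1,0,\dots,0)$ to $y$. These rotations preserve the integrand, which is therefore a constant multiple of the volume form. At $(1,0,\dots,0)$ it equals
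\[i^9\,9!\,\tr(\gamma_1\cdots\gamma_9)\,dx_1\wedge\dots\wedge dx_9.\]
The product $\gamma_1\cdots\gamma_9$ commutes with $\gamma_1,\dots,\gamma_8$, which generate the Clifford algebra $\mathrm M_{16}(\C)$. Hence it is a non-zero scalar.
\end{proof}

Let $A$ be the complex Albert algebra of hermitian $3\times3$ octonion matrices, with Jordan product $\bullet$. Its Peirce decomposition with respect to the first diagonal idempotent $c_1$ is $A=\C c_1\oplus W\oplus Y$, where $\dim W=16$ and $Y$ is the lower $2\times2$ block. We recall its standard properties \cite{Jac}. The algebra $Y$ has a basis $v_0,\dots,v_9$, where $v_0$ is its unity and $v_k\bullet v_l=\delta_{kl}v_0$ for $k,l\geq1$. Let $y\mapsto\bar y$ be the linear map of $Y$ fixing $v_0$ and negating the other $v_k$. Put $n(\sum\xi_kv_k)=\xi_0^2-\xi_1^2-\dots-\xi_9^2$, with polarization $n(v,y)=n(v+y)-n(v)-n(y)$. The operators $\gamma(v):y\mapsto2v\bullet y$ on $W$ satisfy $\gamma(v_0)=\Id$, and the $\gamma_k=\gamma(v_k)$ with $k\ge1$ are anticommuting involutions. For $a=\alpha c_1+v$ with $v\in Y$, we have $N(a)=\alpha n(v)$, and $P_a$ is block diagonal with blocks
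\begin{equation}\label{Eblocks}
\alpha^2\ \text{ on }\C c_1,\qquad\alpha\gamma(v)\ \text{ on }W,\qquad y\mapsto n(v,\bar y)v-n(v)\bar y\ \text{ on }Y.
\end{equation}

\begin{Thm}\label{Tnon}
Let $R$ be the smooth $\C$-ring $\C[x_0,\dots,x_9,s]/(x_0^2+\dots+x_9^2+s^2-1)$, and let $(B,z)=(B^s,j)$ over $R$. Put
\[u=(1,a,0,s),\quad\text{where}\quad a=\tfrac14c_1+v\quad\text{and}\quad v=x_0v_0+i\textstyle\sum_{k=1}^9x_kv_k.\]
Then $u\in\bS_Q(R)$, the torsor $\bE^u$ is non-trivial, and $B^{(\widehat u)}$ is not isomorphic to $B$.
\end{Thm}

\begin{proof}
We have $q(u)=s^2+n(v)=1$. Since $R$ is a domain, an isomorphism $B\to B^{(\widehat u)}$ would take $j$ to $\pm z_u$. After composing it with $\sigma$ if necessary, we would obtain a point of $\bE^u(R)$, by Theorem \ref{Tmain}(ii). It thus suffices to show that $\bE^u(R)$ is empty.

Suppose that $g\in\bE^u(R)$, and evaluate $g$ and $u$ on the real sphere $S^{10}$. On the hemisphere $\epsilon s\geq0$ we have $\frac12(1+\epsilon s)\geq\frac12$. Taking positive cube roots in Lemma \ref{Lsection} gives a smooth map $g_\epsilon$ from this hemisphere to the complex points of $\bInv(Q)$, with $g_\epsilon(1)=u$. By Lemma \ref{Lstab}, $g^{-1}g_\epsilon=\widehat{\rho_\epsilon}$ for a smooth map $\rho_\epsilon$ from the hemisphere to $\GL(A)$. On the equator $s=0$ we therefore have $g_+^{-1}g_-=\widehat\rho$ with $\rho=\rho_+^{-1}\rho_-$. The map $\rho$ extends to the upper hemisphere as $\rho_+(x,s)^{-1}\rho_-(x,-s)$, so $I(\rho)=0$.

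We now compute $\rho$. On the equator, $N(a)=\frac14$ and $p=\kappa^3=\frac12$ for both signs, so
\[g_+^{-1}g_-=h_\kappa^{-1}\,\psi_{-a}\,\phi_{4a^\sharp}\,\psi_{-a}\,h_\kappa\,\omega.\]
The map $\psi_{-a}h_\kappa\omega$ sends $(0,y,0,0)$ to $\kappa\,(T(a,y),0,-y,0)$. Since $(4a^\sharp)^\sharp=4a$ and $N(4a^\sharp)=4$, the image of this element under $\phi_{4a^\sharp}$ has second entry $4\kappa P_ay$ and last entry $0$. Then $\psi_{-a}$ leaves the second entry unchanged, and $h_\kappa^{-1}$ multiplies it by $\kappa$. Thus $\rho=4\kappa^2P_a$, and $I(\rho)=I(P_a)$.

Consider the three blocks \eqref{Eblocks}, noting that $n(v)=1$ on the equator. The first is constant, and the second is $\frac14\beta$. Up to a constant invertible factor, the third is the map $y\mapsto y-\tau n(v,y)v$ with $\tau=1$. This map has determinant $1-2\tau$, so moving $\tau$ from $1$ to $0$ in $\C\setminus\{\frac12\}$ deforms it to the identity. Hence $I(\rho)=I(\beta)$, which is non-zero by Lemma \ref{Lbott}. This is a contradiction.
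\end{proof}

In particular, the torsor $\Pi$ of the complex Brown algebra is non-trivial, since $\bE^u$ is a pullback of it. By Theorem \ref{Tmain}(i), the non-isomorphic algebras $B$ and $B^{(\widehat u)}$ have the same Freudenthal triple system.

\end{document}
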